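\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage,url}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cone}[1]{\langle #1\rangle}

\begin{document}
\title[Strong factorization for semistable toric fourfolds]{Strong factorization for toric fourfolds\\ fibered in semistable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorem 2 of \cite{TZ} establishes Oda's strong factorization conjecture in dimension 3. We prove the conjecture in dimension 4 for smooth toric varieties which are \emph{semistable families of curves} over smooth threefolds, and toric birational maps which respect the fibrations. In particular, any two crepant toric resolutions of a singularity $\xi\eta=t_1^{a_1}t_2^{a_2}t_3^{a_3}$ have a common iterated blowup along smooth centers. The proof encodes the fans by words, and lowers the mismatch between two such encodings using Sturmian subdivisions of the base. The conjecture for arbitrary toric fourfolds is not proved here.
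\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setup}
All fans are finite. We identify a ray with its primitive generator, and call a 2-dimensional cone an \emph{edge}. To \emph{blow up} a cone of a smooth fan is to star subdivide at the sum of its generators; an edge which is blown up is said to be \emph{bisected}. A \emph{blowup} of a smooth fan is the result of finitely many such operations.

Oda's conjecture \cite{Oda} asserts that two smooth fans with the same support have a common blowup. It is the toric form of the strong factorization problem, see \cite{AKMW}. Several weaker statements hold in every dimension: one may allow blowings up and down in any order \cite{Morelli,Wlodarczyk}, work along a valuation \cite{Karu}, or allow weighted blowings up \cite{AP}. Da Silva and Karu \cite{DK} proved special cases of the conjecture itself. Tschinkel and Zhang recently proved it for all fans in a lattice of rank 3 \cite[Theorem 2]{TZ}.

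Consider a lattice $N=\bar N\oplus\ZZ s$ of rank 4, and write points of $N_\RR$ as $(x,y)$ with $x\in\bar N_\RR$ and $y\in\RR$. Let $\Delta$ be a smooth fan of pure dimension 3 in $\bar N$. A smooth fan $\Sigma$ in $N$ is \emph{semistable over $\Delta$} if
\begin{itemize}
\item $|\Sigma|=|\Delta|\times\RR$,
\item every cone of $\Sigma$ projects onto a cone of $\Delta$, and
\item every primitive generator projects to a primitive generator or to $0$.
\end{itemize}
These conditions say that $X_\Sigma\to X_\Delta$ is proper and flat with reduced fibers, see \cite[Sections 4--5]{AK}. The fibers are chains of rational curves.

\subsection{Results}
\begin{theorem}\label{Th:main}
Let $\Sigma_1,\Sigma_2$ be smooth fans in $N$, semistable over $\Delta_1,\Delta_2$ respectively, with $|\Delta_1|=|\Delta_2|$. Then $\Sigma_1$ and $\Sigma_2$ have a common blowup.
\end{theorem}

No projectivity is assumed, and the lengths of the chains are arbitrary. We record two consequences.

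\begin{corollary}\label{Cor:crepant}
Let $a_1,a_2,a_3$ be positive integers. Any two crepant toric resolutions of the fourfold $\xi\eta=t_1^{a_1}t_2^{a_2}t_3^{a_3}$ have a common blowup.
\end{corollary}

\begin{corollary}\label{Cor:divisor}
Let $\Sigma$ be any smooth fan of pure dimension 4 in a lattice of rank 4, and let $s$ be one of its rays. Let each of $\Sigma_1,\Sigma_2$ be obtained from $\Sigma$ by successively bisecting edges which contain $s$. Then $\Sigma_1$ and $\Sigma_2$ have a common blowup.
\end{corollary}

In Corollary \ref{Cor:divisor} the centers are arbitrary invariant surfaces in the strict transforms of one divisor. The main family treated in \cite{DK} has this form in dimension 3: there one side inserts $s+b,\ldots,ms+b$ and the other inserts $s+c,\ldots,ns+c$.

To prove Theorem \ref{Th:main} we cover the base by stars of rays, and measure the difference between the two fans by an integer $K$, the \emph{defect}. The key step is Proposition \ref{Prop:lower}: if $K\geq2$, a star can be subdivided into stars of defect at most $K-1$. Stars of defect 1 are treated in Proposition \ref{Prop:one}, which is the only step that leaves the class of semistable fans.

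\subsection{Remarks}
The proof in \cite{TZ} fixes a vector $s$ and lowers the size of its coordinates in the maximal cones. When these reach 1, projection along $s$ reduces the problem to comparing subdivisions of strips. Theorem \ref{Th:main} is a four-dimensional counterpart of this last comparison. We do not know how to reduce an arbitrary pair of four-dimensional fans to the semistable case.

The comparison of strips is, in our terms, the problem over a single edge of the base, and there repeated bisection suffices (Lemma \ref{Lem:bisect}). Over a base of dimension 3 each bisection also creates new edges, on which the mismatch can be larger than before. Sections \ref{Sec:stars}--\ref{Sec:lower} deal with this difficulty.

We use \cite[Theorem 2]{TZ} only to pass to a common base, so the case $\Delta_1=\Delta_2$ and the two corollaries are independent of it. The lifts of Lemma \ref{Lem:lift} are smooth analogues of the ray-centric subdivisions of \cite{AP}. The straight words of Section \ref{Sec:straight} are made of factors of Sturmian words, see \cite[Chapter 2]{Lothaire}; we prove what we need about them.

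\section{Semistable fans and words}
\subsection{Words}
Let $\Sigma$ be semistable over $\Delta$ and let $\sigma\in\Delta$. Write $x_a$ for the coordinate on $\sigma$ dual to a ray $a$. The maximal cones of $\Sigma$ in $\sigma\times\RR$ will be called \emph{cells}. A cell has a generator over each ray of $\sigma$ and exactly one further generator. By smoothness, the latter is $\pm s$ or differs by $\pm s$ from one of the others.

It follows that the cells are cut out by the graphs of integral linear functions
$$m_0<m_1<\cdots<m_r$$
on $\sigma$, where each difference $m_i-m_{i-1}$ is a coordinate $x_{a_i}$. Here $m<m'$ means $m\leq m'$ and $m\neq m'$. We call the $m_i$ the \emph{sections} over $\sigma$, and $a_1\cdots a_r$ the \emph{word} over $\sigma$. Its $i$th letter \emph{starts} at $m_{i-1}$ and \emph{ends} at $m_i$. On a face of $\sigma$ the sections are obtained by restriction, and the word by deleting the letters which are not rays of that face.

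The lowest and highest sections define piecewise linear functions $m_-,m_+$ on $|\Delta|$. Bisecting the edge spanned by $s$ and $(a,m_+(a))$ appends $a$ to the words over all cones containing $a$. This preserves semistability and raises $m_+(a)$ by 1. One lowers $m_-(a)$ in the same way.

\subsection{Lifting a blowup of the base}
\begin{lemma}\label{Lem:lift}
Let $\Delta'$ be obtained by blowing up $\tau\in\Delta$. Blowing up the graphs of all the sections over $\tau$, in any order, gives a fan which is semistable over $\Delta'$.

Suppose $\tau=\cone{a,b}$ and put $n=a+b$. The new word over $\cone{a,n,c}$ is obtained from the word over $\cone{a,b,c}$ by the substitution
$$a\mapsto an\ \text{ or }\ na,\qquad b\mapsto n,\qquad c\mapsto c,$$
and symmetrically over $\cone{b,n,c}$. The alternative can be prescribed independently at each letter of the word over $\tau$.
\end{lemma}
\begin{proof}
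Work over a cone containing $\tau$. The highest and lowest cells, and the cell of any letter outside $\tau$, contain exactly one of the graphs. Each is subdivided according to which $x_b$, for $b$ a ray of $\tau$, is smallest. This is the pullback of $\Delta'$.

Now consider the cell of a letter $a\in\tau$ starting at $m$. Its coordinates are $u=y-m$, $u'=x_a-u$, and the $x_b$ with $b\neq a$. It contains two of the graphs. Suppose the upper one is blown up first. This subdivides the cell according to the smallest among $u$ and the $x_b$, for the rays $b\neq a$ of $\tau$. The lower graph survives only in the part where $u$ is smallest. That part is then subdivided according to the smallest among $u'$ and the $x_b-u$, equivalently among $x_a$ and the $x_b$.

Thus over the cone where $x_a$ is smallest we get one cell. Over the cone where $x_b$ is smallest we get two, separated by $y=m+x_b$. If $\tau$ is an edge, this is the substitution $a\mapsto na$. The opposite order gives $y=m+x_a-x_b$, which is $a\mapsto an$. Finally, the graphs form a path, and every orientation of a path is induced by a total order.
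\end{proof}

We call such a sequence of blowings up a \emph{lift}. It does not change the word over any cone which is not subdivided.

\subsection{Pairs and solutions}
A \emph{pair} $(U,V)$ consists of two semistable fans over the same $\Delta$, with the same functions $m_-$ and $m_+$. Subtracting $m_-$ from $y$, we assume $m_-=0$. An edge of $\Delta$ is \emph{clean} if the two words over it agree. Let $\Gamma\subset\Delta$ be the subfan generated by all the rays and the clean edges. The fans $U$ and $V$ agree over $\Gamma$.

A \emph{solution} of the pair consists of two sequences of blowings up, starting at $U$ and $V$, such that:
\begin{itemize}
\item they end at the same fan, and
\item over $\Gamma$ they restrict to one and the same sequence, which is a succession of lifts of bisections.
\end{itemize}
The second condition will allow us to glue solutions.

A \emph{move} bisects an edge of $\Delta$ and lifts the bisection to both fans, using the same lift if the edge is clean. The result is again a pair, and the halves of a clean edge are clean. Hence a move followed by a solution of the new pair is a solution of the old one.

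\subsection{Mismatch}
For $\sigma\in\Delta$, let $T(\sigma)$ be the set of functions $\pm(m-m')$, where $m$ and $m'$ are sections over $\sigma$ of $U$ and $V$ respectively. For an edge $\cone{a,b}$ put
$$\delta(a|b)=\max\bigl(\{0\}\cup\{t(a)\ :\ t\in T(\cone{a,b}),\ t(b)<0\}\bigr).$$

Equivalently, count the letters $a$ which precede the $j$th letter $b$, in $U$ and in $V$. Then $\delta(a|b)$ is the largest absolute difference of the two counts, as $j$ varies. Indeed, subtracting the end of the $j$th $b$ in one word from its start in the other gives a function $t$ with $t(b)=-1$ for which $t(a)$ is the difference of the counts. Conversely, suppose $m(b)<m'(b)=j$. Then the $j$th $b$ comes after $m$ and before $m'$, so the difference of the counts is at least $m(a)-m'(a)$. In particular, the edge is clean if and only if $\delta(a|b)=0$.

Suppose we bisect $\cone{a,b}$, with $n=a+b$. Let $\beta_U(j)$ and $\beta_V(j)$ be the numbers of letters $b$ before the $j$th letter $a$. The \emph{closing choice at $a$} replaces the $j$th $a$ by $na$ in the word where this number is strictly smaller, and by $an$ in all other cases. On a clean edge it makes the same choices in both words.

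\begin{lemma}\label{Lem:bisect}
Let $T$ refer to the pair before the bisection.
\begin{enumerate}
\item Let $\cone{a,b,c}\in\Delta$, and use any lifts. If $\delta(c|n)=k>0$, then some $t\in T(\cone{a,b,c})$ has $t(c)=k$ and $t(n)<0$. In particular
$$\delta(c|n)\leq\max\{\delta(c|a),\delta(c|b)\}.$$
\item Use the closing choice at $a$. If $\delta(a|n)=k>0$, then some $t\in T(\cone{a,b})$ has $t(a)=k$ and $t(n)<0$. In particular $\delta(a|n)\leq\delta(a|b)$.
\item With the closing choice at $a$, both $\delta(a|n)$ and $\delta(n|a)$ are at most $\max\{\delta(b|a)-1,0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The word over $\cone{c,n}$ is the old word with $a$ and $b$ replaced by $n$. Hence its sections are restrictions of old sections.

(2) The number of letters $n$ before the $j$th $a$ in $U$ is
$$\nu_U(j)=j-1+\beta_U(j)+\epsilon_U(j),$$
where $\epsilon_U(j)$ is 1 if $\beta_U(j)<\beta_V(j)$ and is 0 otherwise. The same holds with $U,V$ exchanged. By symmetry we may assume that some letter $n$ is preceded by $p$ letters $a$ in $U$ and by $p-k$ in $V$. Put $i=p-k+1\leq p$. Then $\nu_U(p)<\nu_V(i)$, that is,
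$$\beta_V(i)-\beta_U(p)\geq k+\epsilon_U(p)-\epsilon_V(i).$$
The right side is nonnegative, so $\beta_V(i)\geq\beta_U(p)\geq\beta_U(i)$ and $\epsilon_V(i)=0$. Now the right side is positive, so $\beta_V(p)\geq\beta_V(i)>\beta_U(p)$ and $\epsilon_U(p)=1$. Thus $\beta_V(i)-\beta_U(p)\geq k+1$.

In the old words, subtract the start of the $i$th $a$ in $V$ from the end of the $p$th $a$ in $U$. The resulting function $t$ has $t(a)=k$ and $t(b)\leq-k-1$.

(3) The function $-t$ just found shows that $\delta(b|a)\geq k+1$. Also $|\nu_U(j)-\nu_V(j)|=\max\{|\beta_U(j)-\beta_V(j)|-1,0\}$, which bounds $\delta(n|a)$.
\end{proof}

\section{Reduction to stars}\label{Sec:stars}
\subsection{Hubs}
A \emph{hub set} is a set of rays of $\Delta$, called \emph{hubs}, such that each maximal cone contains exactly one of them. Its \emph{defect} is the maximum of $\delta(w|c)$ over all edges $\cone{w,c}$ with $w$ a hub.

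Hub sets are easy to produce. Bisect every edge of $\Delta$ once, in some order. A maximal cone $\cone{a,b,c}$ in which $\cone{b,c}$ is bisected first is divided into four cones. Each contains exactly one of $a,b,c$, so the old rays form a hub set. The edges at the hubs inside this cone are the halves of the old edges and the single \emph{diagonal} $\cone{a,b+c}$.

A \emph{star pair} is a pair with a hub set consisting of one ray $w$, such that all edges not containing $w$ are clean. These edges form the \emph{link} $L$.

\begin{lemma}\label{Lem:glue}
Assume that every star pair of defect at most $K$ has a solution. Then so does every pair with a hub set of defect at most $K$.
\end{lemma}
\begin{proof}
A move at an edge containing no hub preserves the hub set. By Lemma \ref{Lem:bisect}(1) it does not increase the defect. The only new edges without a hub are the two halves. By Lemma \ref{Lem:bisect}(3), finitely many such moves with closing choices make all edges without a hub clean.

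Now take the stars of the hubs one at a time, and carry out a solution for each inside the whole of $U$ and $V$. Two stars meet only along their links. Hence, over a star not yet treated, the effect is a succession of moves at link edges, and we still have a star pair of defect at most $K$ there. Over a star already treated the two fans are equal and undergo the same blowings up, so they stay equal. The condition over $\Gamma$ holds at each stage, and therefore for the composite.
\end{proof}

\subsection{Straightening the link}\label{Sec:straight}
Consider a star pair. Choose a real function $h$ on $|L|$ which is linear on cones and has positive values $h_b$ at the rays $b$, with $h_b/h_c$ irrational for each edge $\cone{b,c}$. These properties persist under bisection. For such an edge, and a linear function $\nu$ on it, write
$$H=h_b+h_c,\qquad \nu^\perp=\nu(b)h_c-\nu(c)h_b.$$
The number $\nu^\perp$ is a determinant in a lattice basis, so it does not change when we pass to $\cone{b,b+c}$ or $\cone{b+c,c}$.

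Suppose that over each edge of $L$ some sections are \emph{marked}, including the lowest and the highest. On the halves of an edge we mark the restrictions of the marks. A \emph{block} $[g_0,g]$ is the part of a word between consecutive marks. The word is \emph{straight} if
\begin{equation}\label{Eq:straight}
|(\mu-g)^\perp|<H/2
\end{equation}
for each block $[g_0,g]$ and each section $\mu$ with $g_0\leq\mu\leq g$. Equality never occurs in \eqref{Eq:straight}, since $h_b/h_c$ is irrational. Fix $E>0$ such that $|g^\perp|\leq E$ for all marks $g$.

\begin{lemma}\label{Lem:straight}
After finitely many moves at link edges, every link edge $\cone{b,c}$ carries a straight word and satisfies $|h_b-h_c|\geq4E$.
\end{lemma}
\begin{proof}
Bisect all link edges repeatedly until $\max\{h_b,h_c\}\geq8E$ on each. From now on \eqref{Eq:straight} holds at both ends of every block.

Along a word, the quantity $(\mu-g)^\perp$ increases by $h_c$ at a letter $b$ and decreases by $h_b$ at a letter $c$. For a letter $b$ of the block which starts at $\mu$, put
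$$M=(\mu-g)^\perp+h_c/2.$$
The larger absolute value of that quantity at the two ends of this letter is $|M|+h_c/2$. An interior extremum is adjacent to a letter of each kind. So the word is straight exactly when $|M|<h_b/2$ for all letters $b$. If it is not straight, then its \emph{excess} $\max|(\mu-g)^\perp|-H/2$ equals $\max|M|-h_b/2$.

On the half $\cone{b,n}$, the substitution $b\mapsto bn$ replaces $M$ by $M+h_b/2$, and $b\mapsto nb$ replaces it by $M-h_b/2$. Choose so that the new absolute value is $\bigl||M|-h_b/2\bigr|$. Then a straight word stays straight, and any other word becomes straight or loses at least $h_b/2$ of its excess. Treat the other half symmetrically. The values of $h$ at rays are bounded below, so finitely many rounds make all words straight.

Finally, bisect once more, in the same way, the edges with $|h_b-h_c|<4E$. On these edges $h_b,h_c\geq4E$, and the differences on the two halves are $h_c$ and $h_b$.
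\end{proof}

Suppose only the lowest and highest sections are marked. Give the $y$th letter $b$ the \emph{time}
\begin{equation}\label{Eq:time}
\theta=\bigl(y-\tfrac12-m_+(b)\bigr)/h_b.
\end{equation}
This does not depend on the edge containing $b$. If the letter starts at $\mu$, the condition $|M|<h_b/2$ reads $|\theta h_c-(\mu-m_+)(c)|<1/2$. Thus \emph{a straight word lists its letters in order of increasing time.}

\subsection{Notation over a star}\label{Sec:notation}
Let $\cone{b,c}$ be a link edge, and let $W$ be the common word over it. Write $A,B,C$ for the coordinates on $\cone{w,b,c}$. The word of $U$ over this cone is $W$ with $r=m_+(w)$ letters $w$ inserted, at sections $p_1\leq\cdots\leq p_r$ of $W$. In $V$ they are inserted at $q_1\leq\cdots\leq q_r$. Put $p_0=q_0=0$ and $p_{r+1}=q_{r+1}=m_+$ on $\cone{b,c}$. We regard sections of $W$ as linear forms in $B,C$.

The $p_j,q_j$ glue to piecewise linear functions on $|L|$, and these are not changed by moves at link edges. The defect is at most $K$ exactly when, for each letter of each $W$, the numbers of letters $w$ preceding it in $U$ and in $V$ differ by at most $K$.

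\section{Stars of defect one}
\subsection{Exchanging a letter with a word}
\begin{proposition}\label{Prop:one}
A star pair of defect at most 1 has a solution.
\end{proposition}
\begin{proof}
Apply Lemma \ref{Lem:straight}, marking only the lowest and highest sections. All link words are now ordered by the times \eqref{Eq:time}.

{\sc The regions of disagreement.} Over a link edge we have
$$\max\{p_j,q_j\}\leq\min\{p_{j+1},q_{j+1}\},$$
since otherwise the two counts would differ by at least 2 at some letter. So the words of $U$ and $V$ differ only in disjoint subwords, at most one for each $j$, in which the $j$th $w$ is exchanged with the part of $W$ between $p_j$ and $q_j$.

Fix $j$, write $p=p_j$ and $q=q_j$, and consider a link edge on which $p<q$. Put
$$u=y-jA,\qquad v=y-(j-1)A.$$
Then $u,v,B,C$ is a basis of the dual lattice. The subword in question occupies the region
$$R_j=\{u\leq v,\ \ p\leq v,\ \ u\leq q,\ \ B,C\geq0\}.$$
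The sections of $W$ from $p$ to $q$ divide the line into intervals
$$I_0=(-\infty,p],\quad I_1,\ \ldots,\ I_l,\quad I_{l+1}=[q,\infty),$$
whose endpoints depend linearly on $B,C$. Inside $R_j$, the cells of $U$ are given by $u\in I_i$ for $0\leq i\leq l$. Those of $V$ are given by $v\in I_k$ for $1\leq k\leq l+1$.

Let $P$ be the following subdivision of $R_j$. Take the pieces $\{u\in I_i,\ v\in I_k\}$ with $i\leq k$. Whenever $1\leq i<k\leq l$ and $I_i,I_k$ carry the same letter, cut the piece along
\begin{equation}\label{Eq:diagonal}
u-\min I_i=v-\min I_k.
\end{equation}
We show that both fans can be blown up to $P$, simultaneously over all link edges with $p<q$.

{\sc Blowing up $U$.} The generator $e=(w,j)$ has $(u,v,B,C)=(0,1,0,0)$. For a link ray $c$, write $f_c(u,v)$ for the point with these values of $u,v$ and with $C=1$, $B=0$. It does not depend on the link edge containing $c$, and $f_c(u,v)+e=f_c(u,v+1)$.

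Consider the pairs $(c,y)$, where $c$ is a link ray and $y$ is an integer with $p(c)<y\leq q(c)$. Run through them in order of increasing time of the $y$th letter $c$. For each, bisect the edges
\begin{equation}\label{Eq:centers}
\cone{e,\ f_c(u,y-1)},\qquad u=y-1,\ y-2,\ \ldots,\ p(c),
\end{equation}
in this order. Over our link edge, the pairs which matter correspond to $I_1,\ldots,I_l$ and are met in this order.

We claim that just before $I_k=[\mu,\mu+C]$ is treated, the part $v\leq\mu$ of $R_j$ is subdivided as in $P$, and the remaining cells are
$$\{u\in I_i,\ v\geq\mu\}\quad(i<k),\qquad \{u\in I_i,\ v\geq u\}\quad(k\leq i\leq l).$$
This holds for $k=1$. For the inductive step, note that only these remaining cells contain $e$. There are four cases.
\begin{itemize}
\item If $i>k$, the cell contains none of the edges \eqref{Eq:centers}.
\item If $i=k$, it contains one. The bisection compares the coordinates $v-u$ and $\mu+C-u$, so it cuts along $v=\mu+C$.
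\item If $i=0$, or if $0<i<k$ and $I_i$ carries the letter $b$, it contains one. The bisection compares $v-\mu$ and $C$, and again cuts along $v=\mu+C$.
\item If $0<i<k$ and $I_i$ carries the letter $c$, it contains two. The first bisection compares $v-\mu$ and $u-\min I_i$, giving \eqref{Eq:diagonal}. The second cuts the part containing $e$ along $v=\mu+C$.
\end{itemize}
This proves the claim, and after the step $k=l$ we have reached $P$.

{\sc Blowing up $V$.} The reflection $(u,v)\mapsto(-v,-u)$ exchanges the descriptions of $U$ and $V$, reverses the word, and preserves the description of $P$. So the reflected procedure blows up $V$ to $P$. It uses the generator $(w,j-1)$ and runs in order of decreasing time.

{\sc Conclusion.} Every new ray $f_c(u,v)$ satisfies $u<q(c)$ and $v>p(c)$. It therefore lies strictly between the two graphs bounding $R_j$. Moreover $p(c)<q(c)$, so $p<q$ on every link edge containing $c$. Hence no cell outside the regions under consideration is changed. The new ray lies over the interior of the edge $\cone{w,c}$, which is not clean, so nothing is changed over $\Gamma$.

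Treat the link edges with $p_j>q_j$ in the same way, with $U$ and $V$ exchanged. Doing this for every $j$ gives a solution.
\end{proof}

\section{Lowering the defect}\label{Sec:lower}
\subsection{A Sturmian subdivision of the star}
\begin{proposition}\label{Prop:lower}
Let $K\geq2$. A star pair of defect at most $K$ can be transformed by moves into a pair with a hub set of defect at most $K-1$.
\end{proposition}

The proof occupies this section. We subdivide the star towards $w$, estimate the functions in $T$, and then bisect every edge once.

Mark the sections $p_j,q_j$ of Section \ref{Sec:notation}, for $0\leq j\leq r+1$, and apply Lemma \ref{Lem:straight}. From now on $L$ denotes the resulting link. For a ray $b$ of $L$ and a real number $\alpha$, write $b_\alpha=b+\alpha w$.

Choose $\Theta>0$ with $\Theta h_b\geq m_+(b)$ for all rays $b$ of $L$. Consider the pairs $(b,\alpha)$, with $\alpha\geq0$ an integer, such that $(\alpha+\frac12)/h_b\leq\Theta$. Run through them in increasing order of $(\alpha+\frac12)/h_b$; ties do not occur between adjacent rays. For each pair, bisect $\cone{w,b_\alpha}$, inserting $n=b_{\alpha+1}$. In both fans use the substitution $w\mapsto nw$ at every letter $w$, and use the closing choice at $b_\alpha$. These operations are moves. Call the resulting base $\Delta^*$.

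Fix a link edge $\cone{b,c}$ and put
$$\lambda(\alpha,\beta)=\alpha h_c-\beta h_b.$$
At each stage the cone at $w$ has the form $\sigma=\cone{w,b_\alpha,c_\beta}$. Its coordinates are $A-z,B,C$, where $z=\alpha B+\beta C$. If $\theta$ is the current value of the ordering parameter, then $|\alpha-\theta h_b|\leq\frac12$ and $|\beta-\theta h_c|\leq\frac12$. By irrationality this gives
\begin{equation}\label{Eq:cross}
|z^\perp|=|\lambda(\alpha,\beta)|<H/2.
\end{equation}
At the moment when $\alpha$ is raised we have $\theta h_b=\alpha+\frac12$, and similarly for $\beta$. Hence
\begin{align}
|\lambda(\alpha+\tfrac12,\beta)|&<h_b/2&&\text{if }\cone{b_\alpha,b_{\alpha+1},c_\beta}\in\Delta^*,\label{Eq:bstep}\\
|\lambda(\alpha,\beta+\tfrac12)|&<h_c/2&&\text{if }\cone{b_\alpha,c_\beta,c_{\beta+1}}\in\Delta^*.\label{Eq:cstep}
\end{align}

By Lemma \ref{Lem:lift}, the sections of $U$ over $\sigma$ are of two kinds:
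\begin{align*}
&iA+\mu,&&0\leq i\leq r,\ \ \mu\text{ a section of $W$ with }p_i\leq\mu\leq p_{i+1};\\
&iA+\mu+z',&&0\leq i<r,\ \ \mu=p_{i+1},\ \ z'\text{ the current or an earlier value of }z.
\end{align*}
The same holds for $V$, with $q$ in place of $p$.

\subsection{The main estimate}
\begin{lemma}\label{Lem:estimate}
At any stage, let $t\in T(\sigma)$ take both signs on $\sigma$. Write $t=kA+\nu$, where $\nu$ is a linear form in $B,C$. Then $|k|\leq K$ and $|\nu^\perp|<H+2E$. If $|k|=K$, then $|\nu^\perp|<H$.
\end{lemma}
\begin{proof}
By \eqref{Eq:straight} and \eqref{Eq:cross}, every section has the form $iA+g+\rho$, with $g$ a mark and $|\rho^\perp|<H/2$. This gives $|\nu^\perp|<H+2E$.

For the other statements we may assume by symmetry that $k>0$ and $t=m-m'$. Here $m$ is a section of $U$ with data $i,\mu$ as above, $m'$ is a section of $V$ with data $i',\mu'$, and $k=i-i'$. On $\sigma$ we have $0\leq z'\leq A$, so
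\begin{equation}\label{Eq:lowerbound}
t\geq(k-1)A+\mu-\mu'.
\end{equation}
Since $t$ takes a negative value, $\mu<\mu'$. Putting $g=q_{i'+1}$, we have
$$p_i\leq\mu<\mu'\leq g.$$
Every letter of $W$ between $p_i$ and $g$ is preceded by at least $i$ letters $w$ in $U$, and by at most $i'$ in $V$. There is such a letter, so $k\leq K$.

Suppose $k=K$. Then these counts are exactly $i$ and $i'$ for all letters between $p_i$ and $g$. Hence no mark lies strictly between $p_i$ and $g$, and $[p_i,g]$ is a block. Also $p_{i+1}\geq g>\mu$, so $m$ is of the first kind, with $\mu$ in this block. The section $m'$ is either of the first kind with $\mu'$ in this block, or equal to $i'A+g+z'$. Thus the decomposition at the beginning of the proof holds for $m$ and $m'$ with the \emph{same} mark $g$. This gives $|\nu^\perp|<H$.
\end{proof}

Name the rays of the link edge so that $h_b<h_c$. By Lemma \ref{Lem:straight} we have $2E\leq(h_c-h_b)/2$. For real $\alpha',\beta'$ put
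$$D=|t(b_{\alpha'})h_c-t(c_{\beta'})h_b|,\qquad\lambda=\lambda(\alpha',\beta').$$
Then $D=|\nu^\perp+k\lambda|$. So for $t$ as in the lemma,
\begin{equation}\label{Eq:key}
D<\begin{cases}
H+K|\lambda|&\text{if }|k|=K,\\
H+(K-1)|\lambda|+(h_c-h_b)/2&\text{if }|k|<K.
\end{cases}
\end{equation}

\subsection{The new hubs}
The fan $\Delta^*$ has three kinds of edges: \emph{column edges} $\cone{b_\alpha,b_{\alpha+1}}$, \emph{cross edges} $\cone{b_\alpha,c_\beta}$, and edges at $w$. Each cross edge was a face of $\sigma$ at some stage, and the words over it have not changed since. So Lemma \ref{Lem:estimate} and \eqref{Eq:key} apply to the functions in $T$ which change sign on it.

We bisect every edge of $\Delta^*$ once, with the closing choice at both ends, in the following order. Take the rays $b$ of $L$ in order of decreasing $h_b$. For each $b$, first bisect the cross edges $\cone{b_\alpha,c_\beta}$ with $h_c>h_b$, in order of decreasing $|\lambda(\alpha,\beta)|$. Then bisect the column edges $\cone{b_\alpha,b_{\alpha+1}}$. When all $b$ have been treated, bisect the edges at $w$.

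The rays of $\Delta^*$ now form a hub set. We show that its defect is at most $K-1$ by checking the halves and the diagonals.

{\sc Halves of column edges.} When $\cone{w,b_\alpha}$ was bisected we had $\delta(w|b_\alpha)\leq K$, by Lemma \ref{Lem:estimate}. So by Lemma \ref{Lem:bisect}(3),
\begin{equation}\label{Eq:column}
\delta(b_\alpha|b_{\alpha+1})\leq K-1,\qquad\delta(b_{\alpha+1}|b_\alpha)\leq K-1.
\end{equation}
This holds for every ray of $L$. Lemma \ref{Lem:bisect}(2) gives the required bound on the halves.

{\sc Edges and cones at $w$.} In the last cone $\sigma$ we have $\alpha\geq m_+(b)$. If $t\in T(\sigma)$ has $t(w)\geq2$, then \eqref{Eq:lowerbound} gives $t(b_\alpha)\geq\alpha-m_+(b)\geq0$. Thus $\delta(w|b_\alpha)\leq1$, and likewise $\delta(w|c_\beta)\leq1$. By parts (2) and (3) of Lemma \ref{Lem:bisect}, the halves of the edges at $w$ contribute at most 1 to the defect. The diagonal of $\sigma$ is $\cone{w,b_\alpha+c_\beta}$, and it contributes at most 1 by part (1).

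{\sc Halves of cross edges.} Suppose the bound fails on a half of $\cone{b_\alpha,c_\beta}$. By Lemma \ref{Lem:bisect}(2), some $t\in T$ has value at least $K$ at one end of the edge and less than $-K$ at the other. At $(\alpha',\beta')=(\alpha,\beta)$ this gives $D\geq KH$. But \eqref{Eq:cross} and \eqref{Eq:key} give
$$D<H+KH/2\leq KH,$$
a contradiction.

{\sc The diagonal of $\cone{b_\alpha,b_{\alpha+1},c_\beta}$, where $h_b<h_c$.} The values of $\lambda$ on the two cross edges differ by $h_c$, and by \eqref{Eq:bstep} they have opposite signs. The cross edge with the larger $|\lambda|$ is bisected first. The other one, say $\cone{a,c_\beta}$, has $|\lambda|\leq h_c/2$, and the diagonal issues from $a$.

By Lemma \ref{Lem:bisect}(1) and \eqref{Eq:column}, it suffices to show that $\delta(a|c_\beta)\leq K-1$. If $t(a)\geq K$ and $t(c_\beta)\leq-1$, then $D\geq Kh_c+h_b$ on this edge. But \eqref{Eq:key} gives
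$$D<H+Kh_c/2\leq Kh_c+h_b.$$

{\sc The diagonal of $\cone{b_\alpha,c_\beta,c_{\beta+1}}$, where $h_b<h_c$.} Here the column edge is bisected first. The diagonal joins $b_\alpha$ to $n=c_\beta+c_{\beta+1}=2c_{\beta+1/2}$. Suppose the bound fails. By Lemma \ref{Lem:bisect}(1), there are sections $m,m'$ of the two fans over this cone such that $t=m-m'$ has $t(b_\alpha)\geq K$ and $t(n)<0$.

We may assume that $m,m'$ are restrictions of sections over $\sigma=\cone{w,b_\alpha,c_\beta}$. Indeed, any other section was inserted inside a letter $c_\beta$ when $\sigma$ was subdivided. If $m$ is such a section, replace it by the start of its letter. If $m'$ is such a section, replace it by the end of its letter. This keeps $t(b_\alpha)$ and does not increase $t(n)$.

We can now use \eqref{Eq:key} at $(\alpha',\beta')=(\alpha,\beta+\frac12)$, where $|\lambda|<h_c/2$ by \eqref{Eq:cstep}. Since $t(c_{\beta+1/2})\leq-\frac12$, we have
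$$D\geq Kh_c+h_b/2.$$
Each of the following cases gives a contradiction.
\begin{itemize}
\item If $|k|<K$, then $D<(K/2+1)h_c+h_b/2\leq Kh_c+h_b/2$.
\item If $|k|=K\geq3$, then $D<(K/2+1)h_c+h_b\leq(K-\frac12)h_c+h_b<Kh_c+h_b/2$.
\item If $|k|=K=2$, then $D<2h_c+h_b$. But $k$ is even, so $t(c_{\beta+1/2})$ is an integer and is at most $-1$. Thus $D\geq2h_c+h_b$.
\end{itemize}

This exhausts the edges at the hubs, and proves Proposition \ref{Prop:lower}. \qed

\section{Strong factorization}
\subsection{Proof of Theorem \ref{Th:main}}
We first show that every pair with a hub set of defect at most $K$ has a solution, by induction on $K\geq1$. By Lemma \ref{Lem:glue} it suffices to treat star pairs. For $K=1$ use Proposition \ref{Prop:one}. For $K\geq2$ use Proposition \ref{Prop:lower} and the induction hypothesis. Any pair acquires a hub set when every edge of the base is bisected once. Hence every pair has a solution.

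Now let $\Sigma_1,\Sigma_2$ be as in the theorem. By \cite[Theorem 2]{TZ}, two smooth fans with the same support in a lattice of rank 3 have a common blowup. Let $\Delta$ be one for $\Delta_1,\Delta_2$. By Lemma \ref{Lem:lift}, each $\Sigma_i$ has a blowup which is semistable over $\Delta$. Bisecting edges at $s$ and $-s$, we make the functions $m_+$ of the two fans equal, and likewise the functions $m_-$. We now have a pair, and its solution gives the required common blowup. \qed

\subsection{Proof of Corollary \ref{Cor:crepant}}
The fourfold is the toric variety of the cone
$$\kappa=\{x_1,x_2,x_3\geq0,\ \ 0\leq y\leq a_1x_1+a_2x_2+a_3x_3\}.$$
A crepant toric resolution is a smooth subdivision of $\kappa$ whose generators satisfy $x_1+x_2+x_3=1$. These generators lie over the three basis vectors of $\bar N$. Adding the two cones above and below $\kappa$ gives a semistable fan over the positive octant. Apply Theorem \ref{Th:main}, and restrict both sequences of blowings up to $\kappa$. \qed

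\subsection{Proof of Corollary \ref{Cor:divisor}}
Let $S$ be the closed star of $s$ in $\Sigma$, and let $S_i\subset\Sigma_i$ be its subdivision. The link of $s$ projects isomorphically onto a smooth fan $\Delta$ in $N/\ZZ s$. Add to $S$ the cones spanned by $-s$ and the cones of this link. The result is semistable over $\Delta$, and stays so when edges at $s$ are bisected. By Theorem \ref{Th:main} and restriction to $|S|$, the fans $S_1,S_2$ have a common blowup $S'$.

The cones of $\Sigma\smallsetminus S$ belong to both $\Sigma_i$. In both fans blow up, in order of decreasing dimension, those cones of $\Sigma\smallsetminus S$ all of whose rays lie in $S$. This does not change $S_i$, and the two fans still have the same cones outside $S_i$. Each of these cones is now the join of a cone of $S_i$ and a cone with no ray in $|S|$. A blowup of $S_i$ subdivides the first factor and joins the pieces to the second. So the two sequences leading from $S_1$ and $S_2$ to $S'$, carried out in the whole fans, have the same result. \qed

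\end{document}
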